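\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\area}{area}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title{Entropy minimizers for mapping classes of\\ connected sums of $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected sum of copies of $S^1\times S^2$. We show that if a mapping class of $M$ acts on $\pi_1(M)$ by a fully irreducible automorphism, then some power of it contains a smooth diffeomorphism of least topological entropy. The least entropy is exactly Bowen's lower bound from the fundamental group. This is a 3-dimensional counterpart of the minimizing property of pseudo-Anosov maps. The same conclusion holds, without irreducibility, whenever the automorphism and its inverse grow at different rates.
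\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\ge2$, let $M=(S^1\times S^2)^{\#n}$, and let $F=\pi_1(M)$ be the free group of rank $n$. This paper constructs dynamically optimal representatives of elements of the mapping class group $\Mod(M)$. Our model is the following theorem for surfaces; see \cite[Exp.\ 10]{FLP}.

\begin{thm}[Thurston, Fathi--Shub]\label{thm:surface}
A pseudo-Anosov homeomorphism has the least topological entropy in its isotopy class. Its entropy is the logarithm of the growth rate of its action on the fundamental group.
\end{thm}

Here the \emph{growth rate} of an outer automorphism $\phi$ is
\[\lambda(\phi)=\sup_c\ \limsup_{k\to\infty}\|\phi^k(c)\|^{1/k},\]
where $c$ ranges over conjugacy classes and $\|\cdot\|$ is word length. Bowen's inequality \cite{Bow}, applied to a homeomorphism $f$ and to its inverse, gives
\begin{equation}\label{eqn:bowen}
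\htop(f)\ \ge\ \log\Lambda(f_*),\qquad\text{where }\ \Lambda(\phi):=\max\{\lambda(\phi),\lambda(\phi^{-1})\}.
\end{equation}
The analogues of pseudo-Anosov classes in $\Out(F)$ are the \emph{fully irreducible} elements, those for which no power preserves the conjugacy class of a nontrivial proper free factor. Our main result gives equality in (\ref{eqn:bowen}) for a power of each of them.

\begin{thm}\label{thm:main}
Let $\alpha\in\Mod(M)$ induce $\phi\in\Out(F)$. Suppose that $\phi$ is fully irreducible, or that $\lambda(\phi)\ne\lambda(\phi^{-1})$. Then for some $k\ge1$ the class $\alpha^k$ contains a $C^\infty$ diffeomorphism $f$ with
\[\htop(f)=\log\Lambda(\phi^k).\]
In particular, $f$ has the least entropy among all homeomorphisms homotopic to it.
\end{thm}

Theorem \ref{thm:main} does not settle the minimization problem completely. We have no bound on $k$. We do not treat exponentially growing $\phi$ that are not fully irreducible and have $\lambda(\phi)=\lambda(\phi^{-1})$, and we do not treat other reducible 3-manifolds.

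\subsection{A motivation (best representatives)}

For a mapping class of finite order, the search for a best representative is the Nielsen realization problem. Bregman--Tshishiku \cite{BT} approach it for reducible 3-manifolds by converting a tree preserved by the class into a sphere system preserved up to isotopy. For a class of exponential growth the natural substitute for a periodic map is a map of least entropy. Shub \cite[\S4.2]{Shub} asks whether the homological lower bound for entropy is attained in an isotopy class. Farb--Looijenga \cite[Question 1.4]{FL} ask whether every nontrivial isotopy class contains a minimizer. Minimizers have recently been constructed on K3 surfaces \cite{FL}, and by Wang--Wilkinson on rational surfaces and in dimensions at least six \cite{WW1,WW2}. Those results attain the homological bound. The bound (\ref{eqn:bowen}) can be positive for classes that act trivially on homology.

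We also pass from trees to sphere systems, but we must do this for two trees at once, one adapted to $\phi$ and one to $\phi^{-1}$. The difficulty is special to dimension 3. The diffeomorphisms we seek have an attracting graph and a repelling graph. Pulling the images of both graphs tight requires an isotopy, and a homotopy does not provide one because strands can clasp. Oertel \cite{Oer} and Carvalho \cite{Car} studied the corresponding tightening problem for a single graph in a handlebody.

\subsection{Case study: an automorphism of $F_3$}

The problem is simplest when one graph is adapted to both $\phi$ and $\phi^{-1}$. For a graph map $g$, write $\rho(g)$ for the spectral radius of its transition matrix.

\begin{thm}\label{thm:common}
Suppose that $g$ and $g'$ represent $\phi$ and $\phi^{-1}$ on the same marked graph. Then $\phi$ is induced by a diffeomorphism of $M$ whose entropy is $\log\max\{\rho(g),\rho(g')\}$.
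\end{thm}

For example, take
\[g:\ a\mapsto b,\ \ b\mapsto c,\ \ c\mapsto ab
\qquad\text{and}\qquad
g':\ a\mapsto ca^{-1},\ \ b\mapsto a,\ \ c\mapsto b.\]
These are inverse automorphisms, and both are train track maps on the rose. Their growth rates are the real roots of $x^3-x-1$ and $x^3-x^2-1$. The rates differ, so $\phi$ does not come from a surface. Theorem \ref{thm:common} gives a minimizer of entropy $\log(1.4655\ldots)$, with no power needed.

\subsection{Pairs of trees}

If $\lambda(\phi)>\lambda(\phi^{-1})$, then for a high power we can afford to represent the inverse inefficiently, and Theorem \ref{thm:common} suffices. If the rates agree there is nothing to spare, and we need two different trees $T,T'$.

We thicken a square complex $C\subset T\times T'$ to a 4-manifold whose boundary is $M$ with a sphere system for each tree. The complexes are versions of Guirardel's core \cite{Gui}. The relation between cores and pairs of sphere systems is due to Horbez \cite{Hor} and Iezzi \cite{Iez}, following Hatcher \cite{Hat}. We show that $C$ yields a minimizer if its fibers contain no illegal turns (Theorem \ref{thm:legal}). We then remove illegal turns by folding. This process could a priori continue forever. It stops because of a theorem of Behrstock--Bestvina--Clay on intersection numbers (Proposition \ref{prop:exist}).

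\subsection{Section outline}

Sections \ref{sec:tracks} and \ref{sec:SS} collect known results about train tracks and about the entropy of diffeomorphisms fitted to a Morse flow. Section \ref{sec:pairs} builds pairs of sphere systems and proves Theorem \ref{thm:common}. Section \ref{sec:legal} contains the main construction and the proof of Theorem \ref{thm:main}. The folding argument is in Section \ref{sec:fold}.

\section{Train tracks and growth rates}\label{sec:tracks}

A \emph{tree} will mean a simplicial tree with a free minimal action of $F$. Vertices of degree 2 are allowed. The \emph{volume} of a metric tree is the total length of its quotient graph. Fix $\Phi\in\Aut(F)$ in the class $\phi$, and write $T\Phi$ for $T$ with its action precomposed by $\Phi$.

A \emph{representative} of $\Phi$ is a map $g:T\to T$ with $g(\gamma x)=\Phi(\gamma)g(x)$ that sends vertices to vertices and edges to edge paths. The paths may be trivial or unreduced, and we do not tighten iterates. Thus $\rho(g^k)=\rho(g)^k$. Every $\Phi$ has a representative with $\rho(g)=\lambda(\phi)$, for instance a relative train track map \cite[\S5]{BH92}.

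Suppose that $\phi$ is fully irreducible, and put $\lambda=\lambda(\phi)$. Then $g$ can be taken to be a train track map, and $T$ has a metric of volume 1 in which $g$ stretches each edge by $\lambda$ \cite{BH92}. Set
\[T_k=\lambda^{-k}\,T\Phi^k.\]
The map $g:T_k\to T_{k+1}$ is equivariant and isometric on edges, and the $T_k$ converge to the attracting $\mathbb R$-tree $T_+$. A turn of $T$ is \emph{illegal} if some iterate of $g$ folds it. There is a constant $c$ such that $g^c$ folds every illegal turn. A subtree without illegal turns embeds isometrically in every $T_k$, $k\ge0$, and in $T_+$. Every edge lies on a line without illegal turns.

The class $\phi$ is \emph{geometric} if it is induced by a pseudo-Anosov map of a compact surface with boundary. We use the following results about the other case.

\begin{thm}\label{thm:background}
Let $\phi$ be fully irreducible and not geometric, with $\lambda(\phi)=\lambda(\phi^{-1})=\lambda$. After replacing $\phi$ by a power, the following hold for $\phi$ and likewise for $\phi^{-1}$.
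\begin{enumerate}
\item[(i)] The train track map can be chosen so that two points of $T$ with the same image in $T_+$ have the same image in some $T_k$.
\item[(ii)] Consider the metric trees $Y$ for which some $T_k\to T_+$, $k\in\mathbb Z$, factors as $T_k\to Y\to T_+$ through equivariant maps that are isometric on edges. Those of volume in $[\lambda^{-1},1]$ lie in a compact subset of unprojectivized outer space.
\item[(iii)] For any metric trees $Z,Z'$, Guirardel's intersection number satisfies
\[\lambda^{-m}\,i(Z\Phi^m,Z')\to\infty\qquad(m\to\infty).\]
\end{enumerate}
\end{thm}

We indicate the sources. If the attracting trees of $\phi$ and $\phi^{-1}$ are both geometric $\mathbb R$-trees, then $\phi$ is geometric. If exactly one is, then the growth rates differ \cite{Gui,HM07}. So here neither is. It follows that a power has a train track map without periodic Nielsen paths, which gives (i); see \cite[\S3]{BF} and \cite[Ch.\ 2]{HM11}. The trees in (ii) belong to the axis bundle of Handel--Mosher, on which volume is a proper function \cite[Ch.\ 6]{HM11}. Finally, the main theorem of Behrstock--Bestvina--Clay \cite{BBC} says that if $T_+$ is not geometric, then $i(Z\Phi^m,Z')$ is comparable to $\sum_{j=0}^m\lambda(\phi)^j\lambda(\phi^{-1})^{m-j}$. In our case this sum is $(m+1)\lambda^m$.

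\section{Recollection of the Shub--Sullivan argument}\label{sec:SS}

Let $\psi_t$ be the gradient flow of a Morse function on $M$, linear near the critical points. The \emph{index} of a critical point is the dimension of its unstable manifold. We call $\psi$ a \emph{Morse flow} if the index strictly decreases along each nonconstant orbit. The unstable manifolds of dimension at most 1 then form a compact graph $A$. The stable manifolds of dimension at most 1 form a disjoint compact graph $R$.

Say that a diffeomorphism $f$ is \emph{in general position} if
\begin{itemize}
\item $f(A)\cap R=\varnothing$,
\item $f(A)$ is transverse to the 2-dimensional stable manifolds, and
\item $f^{-1}(R)$ is transverse to the 2-dimensional unstable manifolds.
\end{itemize}
For critical points $p,q$ of index $i\in\{1,2\}$, define
\[G_i(p,q)=\#\big(f(W^u(p))\cap W^s(q)\big).\]
Note that $G_1$ depends only on $f|_A$, and $G_2$ only on $f^{-1}|_R$. The following is the fitting construction of Smale and Shub--Sullivan \cite{Sma,SS}.

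\begin{prop}[Smale, Shub--Sullivan]\label{prop:SS}
A diffeomorphism in general position is isotopic to a $C^\infty$ diffeomorphism of entropy $\log\max\{1,\rho(G_1),\rho(G_2)\}$.
\end{prop}

We recall the reason. Let $M_0\subset\dots\subset M_3$ be the handle filtration of $\psi$, and let $f_t=\psi_tf\psi_t$. For large $t$, general position implies that $f_t$ maps each $M_i$ into its interior. On the 0-handles $f_t$ is a contraction, and on the 3-handles its inverse is. For $i=1,2$, the image of the $i$-handle at $p$ crosses the $i$-handle at $q$ hyperbolically, once for each point counted by $G_i(p,q)$. So the nonwandering set consists of finitely many periodic orbits and the two subshifts of finite type defined by $G_1$ and $G_2$.

\section{Pairs of sphere systems and pairs of trees}\label{sec:pairs}

Let $T,T'$ be trees, and let $F$ act diagonally on the square complex $T\times T'$. By a \emph{complex} we mean a nonempty invariant subcomplex $C$ with $C/F$ compact. Its \emph{vertical fibers} are the sets $C_x\subset T'$ for $x\in T$, and its \emph{horizontal fibers} are the sets $C^y\subset T$ for $y\in T'$. Call $C$ a \emph{coupling} if all of these are nonempty and connected. The fibers of a coupling are finite subtrees.

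The next lemma is a form of Guirardel's filling construction \cite[\S5]{Gui}.

\begin{lem}\label{lem:hull}
Every complex $K$ is contained in a coupling.
\end{lem}

\begin{proof}
Add finitely many orbits of edges to make $K$ connected. By minimality it then projects onto both trees. A \emph{half-tree} is a component of the complement of an open edge. Call a product of two half-trees \emph{empty} if it contains no vertex of $K$. Let $C\supset K$ be the full subcomplex on the vertices that lie in no empty product.

The fiber of $C$ over a vertex is obtained by discarding half-trees, so it is a subtree. The fiber over an edge is the intersection of the fibers over its endpoints. All fibers are nonempty because $K\subset C$.

It remains to bound $C_x$ for a vertex $x$. By cocompactness there is $r$ such that two vertices of $K$ with equal or adjacent second coordinates have first coordinates within distance $r$. Let $B\subset T'$ be the finite subtree spanned by the fibers of $K$ over the $r$-ball about $x$. A vertex $y\notin B$ lies in a half-tree $\delta'$ disjoint from $B$. The first coordinates of the vertices of $K$ over $\delta'$ form an $r$-connected set that misses this ball. They therefore lie in one component of $T\setminus\{x\}$, and $(x,y)$ lies in an empty product. Hence $C_x\subset B$.
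\end{proof}

\subsection{Thickening a complex}

Choose invariant cyclic orders on the edges at the vertices of $T$ and $T'$. These thicken $T$ to an oriented surface $\Sigma$, made of a disk $D_v$ for each vertex and a band $D_e$ for each edge. A finite subtree $X$ thickens to a disk $\Sigma(X)$. Define $\Sigma'$ in the same way. For a complex $C$, set
\[N(C)=\bigcup_{\sigma\times\sigma'\subset C}D_\sigma\times D_{\sigma'}\ \subset\ \Sigma\times\Sigma',
\qquad M(C)=\partial N(C)/F.\]
The 4-manifold $N(C)$ has one $i$-handle for each $i$-cell of $C$. Let $S(C)\subset M(C)$ be the set of points whose first coordinate lies on the cocore of a band. Define $S'(C)$ using the second coordinate. These two surfaces are transverse.

Suppose that the vertical fibers of $C$ are nonempty and connected. Then $N(C)$ consists of the 4-balls $D_v\times\Sigma'(C_v)$, joined in the pattern of $T$ by the 1-handles $D_e\times\Sigma'(C_e)$. Hence $M(C)\cong M$, and $S(C)$ is a system of spheres $S_e$ with dual graph $T/F$. Its complementary pieces are punctured 3-spheres. The symmetric statement holds for horizontal fibers and $S'(C)$.

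We construct maps piecewise smoothly and round corners without comment. This is harmless, since Proposition \ref{prop:SS} involves only transverse intersections of graphs with surfaces. Call a point of $M(C)$ \emph{exposed} if it comes from $\partial(\Sigma\times\Sigma')$. An exposed point lies in $M(C_0)$ for every $C_0\supset C$.

\begin{lem}\label{lem:shrink}
Let $C\subset C_0$ be complexes with nonempty connected vertical fibers. There is a homeomorphism $M(C_0)\to M(C)$ that induces the identity on $F$, carries each sphere of $S(C_0)$ to the corresponding sphere of $S(C)$, and fixes the exposed points of $M(C)$. The symmetric statement holds for horizontal fibers and $S'$.
\end{lem}

\begin{proof}
Let $C_1$ be the union of $C$ with the fibers of $C_0$ over the vertices of $T$. To pass from $N(C_0)$ to $N(C_1)$ we remove pieces $D_e\times\Delta$, where $\Delta$ is a disk attached to $\Sigma'(C_e)$ along one arc. The boundary of such a piece is the union of a 3-ball in $\partial N(C_0)$ and a 3-ball in $\partial N(C_1)$. The respective spheres over $e$ cut these balls in disks with a common boundary. Map the first ball to the second, fixing the boundary and matching the disks.

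To pass from $N(C_1)$ to $N(C)$ we remove pieces $D_v\times\Delta$. This again replaces 3-balls by 3-balls, now away from the spheres.
\end{proof}

\subsection{Proof of Theorem \ref{thm:common}}

Lift $g,g'$ to representatives of $\Phi,\Phi^{-1}$ on a tree $T$, and put $\Gamma=T/F$. View $M$ as the double of a handlebody with spine $\Gamma$. Let $A,R$ be the two copies of the spine, and let $S$ be the doubled dual disks. Doubling gives a Morse flow with graphs $A$ and $R$ that preserves $S$. Its 2-dimensional stable manifolds are the components of $S\setminus R$, and its 2-dimensional unstable manifolds are the components of $S\setminus A$.

We work in $T\Phi\times T$. For each edge $e=[u,v]$ of $T$, choose equivariantly
\begin{itemize}
\item an edge path from $(g(u),u)$ to $(g(v),v)$ whose projections are $g(e)$ and $e$, and
\item an edge path from $(u,g'(u))$ to $(v,g'(v))$ whose projections are $e$ and $g'(e)$.
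\end{itemize}
By Lemma \ref{lem:hull} these paths lie in a coupling $C$.

The part of $M(C)$ on a 0-handle is the complement in $S^3$ of a regular neighborhood of a graph, so it is connected. The part on a 1-handle is an interval times a nonempty planar surface. We can therefore lift the two families of paths to maps of $\Gamma$ into $M(C)$. After a perturbation these are disjoint embeddings, with images $\mathcal A$ and $\mathcal R$. The graph $\mathcal A$ is dual to $S'(C)$, and its edges cross $S(C)$ as prescribed by $g$. The graph $\mathcal R$ is dual to $S(C)$, and its edges cross $S'(C)$ as prescribed by $g'$.

Any such dual graph is standard; this is the light bulb trick. Indeed, it meets each complementary piece in a star with one leg ending on each boundary sphere. After capping off the piece to $S^3$, the star together with the caps has a regular neighborhood that is a ball, and the complement is a ball by Alexander's theorem. So each piece with its star is standard. The identifications can be matched along the spheres, since the orientation-preserving diffeomorphisms of $S^2$ fixing a point form a connected group. We obtain diffeomorphisms
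\[j:(M,S,A)\to(M(C),S'(C),\mathcal A),\qquad j':(M,S,R)\to(M(C),S(C),\mathcal R)\]
that respect the labeling by $\Gamma$.

Let $f=(j')^{-1}j$. Then $f(A)$ misses $R$ and crosses $S$ as prescribed by $g$, so $f$ induces $\phi$. Also $f^{-1}(R)$ crosses $S$ as prescribed by $g'$. Thus $G_1$ and $G_2$ are, up to transposition, the transition matrices of $g$ and $g'$. Proposition \ref{prop:SS} completes the proof. \qed

\section{Diffeomorphisms from legal couplings}\label{sec:legal}

Let $g:T\to T$ and $g':T'\to T'$ represent $\Phi$ and $\Phi^{-1}$. Call a coupling $C\subset T\times T'$ \emph{legal} if every iterate of $g$ is injective on each horizontal fiber, and every iterate of $g'$ is injective on each vertical fiber.

\begin{thm}\label{thm:legal}
Suppose that $g,g'$ admit a legal coupling and that $L=\max\{\rho(g),\rho(g')\}>1$. Then for some $k\ge1$, the class $\phi^k$ is induced by a diffeomorphism of $M$ of entropy at most $k\log L$.
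\end{thm}

We first deduce the main theorem, using Proposition \ref{prop:exist} from the next section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The kernel of $\Mod(M)\to\Out(F)$ is finite \cite{Lau}, so two classes with the same image have a common power. By (\ref{eqn:bowen}), it is enough to induce some $\phi^k$ by a diffeomorphism of entropy at most $k\log\Lambda(\phi)$. There are three cases.

\smallskip
\emph{The growth rates differ.} After inverting, assume $\lambda=\lambda(\phi)>\mu=\lambda(\phi^{-1})$. Choose representatives $g$ of $\Phi$ on $T$ and $\bar g$ of $\Phi^{-1}$ on $\bar T$, with $\rho(g)=\lambda$ and $\rho(\bar g)=\mu$. Fix equivariant maps $u:T\to\bar T$ and $v:\bar T\to T$ that send edges to edge paths. Then $v\bar g^ku$ represents $\Phi^{-k}$ on $T$. The entries of its transition matrix are $O((\mu+\varepsilon)^k)$ for every $\varepsilon>0$, so its spectral radius is less than $\lambda^k$ for large $k$. Apply Theorem \ref{thm:common} to $g^k$ and $v\bar g^ku$.

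\smallskip
\emph{The class $\phi$ is fully irreducible and geometric.} Let $h$ be a pseudo-Anosov map inducing $\phi$. The surface has a spine $\Gamma$ such that, after an isotopy, $h(\Gamma)$ crosses the arcs dual to $\Gamma$ according to a matrix of spectral radius $\lambda(\phi)$; see \cite[\S4]{BH92} and \cite{BH95}. There is a similar spine $\Gamma'$ for $h^{-1}$. View $M$ as the double of the orientable interval bundle over the surface. Take a Morse flow with $A=\Gamma$ in one half and $R=\Gamma'$ in the other, whose 2-dimensional stable and unstable manifolds meet the respective halves in the disks over the dual arcs. The map $h$ induces a diffeomorphism preserving both halves. Perform the two isotopies, one in the interior of each half, and apply Proposition \ref{prop:SS}.

\smallskip
\emph{The class $\phi$ is fully irreducible and not geometric, and the rates agree.} Combine Proposition \ref{prop:exist} with Theorem \ref{thm:legal}.
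\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:legal}]
Let $C$ be a legal coupling. Every edge of $T$ lies in a horizontal fiber, so iterates of $g$ send edges to nontrivial reduced paths. The same holds for $g'$. The construction below is symmetric in the two factors.

\paragraph{Step 1: cyclic orders.}
The map $g$ induces a self-map $Dg$ of the finite set of oriented edges of $T/F$, by taking the first edge of the image. Replace $g,g'$ by a common power so that $Dg$ and $Dg'$ are idempotent. Order the image of $Dg$ arbitrarily. Extend this to a total order on all oriented edges by comparing their images under $Dg$ and breaking ties arbitrarily. Use the induced cyclic orders to define $\Sigma$, and do the same for $\Sigma'$.

For every $k\ge1$ we have $Dg^k=Dg$, and this map preserves the cyclic order of any set of edges at a vertex on which it is injective. From now on we identify $M$ with $M(C)$ and write $S,S'$ for $S(C),S'(C)$.

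\paragraph{Step 2: the flow.}
Choose a Morse flow that preserves $S$ and $S'$, with $S$ normally repelling and $S'$ normally attracting. To build it, start with a flow with two critical points on each circle of $S\cap S'$. Extend it over $S$ so that the circles attract, over $S'$ so that they repel, and then over $M$. Generic extensions have no orbit along which the index fails to decrease.

The stable manifold of a critical point on $S$ lies in $S$. Thus $S\setminus R$ is the union of the stable manifolds of the index-1 points on $S$. The unstable arc of such a point crosses $S$ once. The other arcs of $A$ and all of its vertices form a subgraph $A_0$ disjoint from $S$. Symmetrically, $R$ consists of arcs that cross $S'$ once and a subgraph $R_0$ disjoint from $S'$.

\paragraph{Step 3: two copies of $N(C)$.}
Fix $k\ge1$. By legality, the maps
\[\iota=g^k\times\id\qquad\text{and}\qquad\iota'=\id\times(g')^k\]
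embed $C$ as complexes in $T\Phi^k\times T'$. The first has nonempty connected horizontal fibers, and the second has nonempty connected vertical fibers. The map $\iota$ is equivariant, and $\iota'$ is $\Phi^{-k}$-equivariant.

We thicken $\iota$ to a homeomorphism $\hat\iota:N(C)\to N(\iota C)$ that preserves the second coordinate. In the first coordinate, send a band $D_e$ to the strip of bands and disks along the interior of the path $g^k(e)$. To do this, identify each band and disk of the strip with a rectangle, and concatenate. Fix these identifications in advance, one for each edge and each turn of $T/F$.

At a vertex $(v,v')$ of $C$, choose an orientation-preserving homeomorphism $D_v\to D_{g^k(v)}$ that agrees with the band maps for the edges of $C^{v'}$ at $v$. This is possible by Step 1. The choices at the two ends of a vertical edge $\{v\}\times e'$ agree on the attaching arcs of the edges of $C^{e'}$. They are therefore isotopic relative to those arcs, and we use such an isotopy along $D_{e'}$. Since $Dg^k=Dg$, we can make the same choices on the disks $D_v$ for every $k$.

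We claim there is a diffeomorphism $\kappa$ of $M$, independent of $k$ and isotopic to the identity preserving $S$ and $S'$, such that the graph
\[\mathcal A=\hat\iota\kappa(A)\subset M(\iota C)\]
is exposed.

First move the points of $A\cap S$ so that their first coordinates are centers of bands and their second coordinates lie in the interiors of arcs of $\partial\Sigma'$. Every circle of $S\cap S'$ and every component of $S\setminus S'$ contains such points. Then stretch a thin collar of $S$ across the bands. Over each band $D_e$, the graph now consists of segments $(\text{core of }D_e)\times\{s'\}$ with $s'\in\partial\Sigma'$, one for each point of $A\cap S_e$. Their images under $\hat\iota$ are exposed.

Over the disks $D_v$, the unexposed part of $M(\iota C)$ pulls back to a set independent of $k$. Its closure is a union of balls, each a product of a disk or band with an attaching arc, which meet in pairs along disjoint disks. It is therefore a regular neighborhood of a graph, it is disjoint from $S$, and it meets $S'$ in meridian disks. Choose its core graph disjoint from our copy of $A$, and push $A$ out of the neighborhood while preserving $S'$. This proves the claim.

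Define $\hat\iota'$, $\kappa'$ and $\mathcal R=\hat\iota'\kappa'(R)$ symmetrically. As $k$ varies, the pair $(\mathcal A,\mathcal R)$ meets a handle $D_\sigma\times D_{\sigma'}$ in only finitely many ways. After one small generic change of $\kappa$ and $\kappa'$, we may assume that $\mathcal A\cap\mathcal R=\varnothing$ for all $k$.

\paragraph{Step 4: the map and its main blocks.}
By Lemma \ref{lem:hull}, choose a coupling $C_k\supset\iota C\cup\iota'C$. Lemma \ref{lem:shrink} gives
\[\theta:M(C_k)\to M(\iota C)\qquad\text{and}\qquad\theta':M(C_k)\to M(\iota'C).\]
Here $\theta$ respects the spheres $S'$ and fixes $\mathcal A$, while $\theta'$ respects the spheres $S$ and fixes $\mathcal R$. Define
\[f_k=(\hat\iota'\kappa')^{-1}\circ\theta'\circ\theta^{-1}\circ(\hat\iota\kappa):M\to M.\]
This map induces $\phi^k$, and $f_k(A)\cap R=\varnothing$.

The map $\theta^{-1}\hat\iota\kappa$ carries $A$ to $\mathcal A$, and $(\hat\iota'\kappa')^{-1}\theta'$ carries $S(C_k)$ to $S$. So $f_k(A_0)$ misses $S$. Moreover, if $p\in S_e$ has index 1, then $f_k(W^u(p))$ crosses the spheres of $S$ as prescribed by $g^k(e)$.

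It follows that $G_1$ is block triangular, with one diagonal block $B$ for the index-1 points on $S$ and one for the arcs of $A_0$. Each crossing with a sphere lies in the stable manifold of exactly one index-1 point on that sphere. Therefore $B\Pi=\Pi P^k$, where $P$ is the transition matrix of $g$ and $\Pi$ is the 0--1 matrix that records which sphere contains each point. The row sums of $B^m$ are thus row sums of $P^{km}$, and
\[\rho(B)\le\rho(g)^k.\]
Symmetrically, $G_2$ is block triangular. One diagonal block has spectral radius at most $\rho(g')^k$, and the other is indexed by the arcs of $R_0$.

\paragraph{Step 5: the remaining blocks.}
We show that $\theta'$ can be chosen so that the embeddings $f_k|_{A_0}$ fall into finitely many isotopy classes in $M\setminus(S\cup R)$.

Let $X_k$ be the image under $\iota$ of the union of the fibers $\{v\}\times C_v$ over the vertices of $T$. The number of cells of $X_k/F$ does not depend on $k$. The graph $\mathcal A_0=\hat\iota\kappa(A_0)$ lies on $N(X_k)$ in a way that does not depend on $k$.

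Let $C_k^*\subset C_k$ be the smallest complex with connected vertical fibers that contains $\iota'C\cup X_k$. Choose $\theta'$ to be a composition
\[M(C_k)\longrightarrow M(C_k^*)\longrightarrow M(\iota'C)\]
of two maps from Lemma \ref{lem:shrink}. The first fixes both $\mathcal A_0$ and $\mathcal R$, so only the second affects $f_k|_{A_0}$.

The complex $C_k^*$ is obtained from a copy of $C$ by subdividing in the vertical direction and attaching vertical trees. Modulo $F$, these trees have boundedly many leaves, hence boundedly many branch points and attaching points. Mark these points, the cells of $X_k$, and the original vertices of $C$. Between consecutive marked levels, in a subdivided edge of $T'$ or in an attached tree, there is a stretch that $\mathcal A_0$ does not enter and on which the manifold and $\mathcal R$ are products.

If we ignore the lengths of these stretches, there are only finitely many possibilities for $N(C_k^*)/F$ together with $\hat\iota'$, $\mathcal A_0$ and $\mathcal R$. Use the same map $M(C_k^*)\to M(\iota'C)$ whenever the same possibility occurs. Changing the lengths then changes $f_k|_{A_0}$ only by sliding along the bands of $\Sigma'$, which is an isotopy preserving $S$ and $R$. This proves the assertion.

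Choose $\theta$ symmetrically, so that the embeddings $f_k^{-1}|_{R_0}$ fall into finitely many isotopy classes in $M\setminus(S'\cup A)$. Pass to an infinite set of $k$ on which both classes are constant. Postcompose $f_k$ with an isotopy supported off $S\cup R$, and precompose it with an isotopy supported off $S'\cup A$, to make $f_k|_{A_0}$ and $f_k^{-1}|_{R_0}$ fixed generic embeddings. The first change does not affect $f_k^{-1}|_R$, and the second does not affect $f_k|_A$. Neither affects the crossing counts of Step 4. A final small perturbation puts $f_k$ in general position.

The two remaining diagonal blocks are now independent of $k$. Since $L>1$, for large $k$ in our set we have $\rho(G_1),\rho(G_2)\le L^k$. Proposition \ref{prop:SS} completes the proof.
\end{proof}

\section{Existence of legal couplings}\label{sec:fold}

\begin{prop}\label{prop:exist}
Let $\phi$ be fully irreducible and not geometric, with $\lambda(\phi)=\lambda(\phi^{-1})=\lambda$. For some $K\ge1$ there are representatives of $\Phi^K$ and $\Phi^{-K}$, both of spectral radius $\lambda^K$, that admit a legal coupling.
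\end{prop}

For metric trees, write $\area(C)$ for the area of $C/F$. The intersection number of two trees is the area of their core. The core lies in every nonempty closed connected invariant subset of the product with connected fibers \cite[\S5]{Gui}. So the area of any such subset bounds the intersection number from above.

\begin{proof}
Pass to a power as in Theorem \ref{thm:background}. Let $g:T\to T$ and $g':T'\to T'$ be the train track maps for $\Phi$ and $\Phi^{-1}$, with associated sequences $T_k$ and $T_k'$. Fix any coupling $C_0\subset T\times T'$.

\paragraph{Step 1: folding along fibers.}
Suppose that $C\subset Y\times Y'$ is a coupling, and that $Y\to T_K$ and $Y'\to T'_K$ are equivariant maps sending edges isometrically to edges. Suppose that some horizontal fiber $C^y$ does not embed in $T_K$. Then it contains adjacent edges $e_1,e_2$ with the same image. Fold them equivariantly to get $Y\to\bar Y\to T_K$.

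The image $\bar C\subset\bar Y\times Y'$ of $C$ is again a coupling. Its horizontal fibers are images of connected sets. A vertical fiber is a union of fibers $C_x$, where the points $x$ are related by a chain of translates of identifications $x_1\sim x_2$ with $x_i\in e_i$. Both $C_{x_1}$ and $C_{x_2}$ contain $y$, so the union is connected. Also $\area(\bar C)\le\area(C)$, since every square of $\bar C$ is an isometric image of a square of $C$.

We can fold $Y'$ along vertical fibers in the same way. Each fold lowers the number of orbits of edges, so after finitely many folds all fibers embed.

Starting from $C_0$, carry this out for $K=1,2,\dots$ in turn, subdividing before each round. We obtain couplings $C_K\subset Y_K\times Y_K'$ with the following properties.
\begin{itemize}
\item There are compatible maps $T\to Y_K\to Y_{K+1}$ and $Y_K\to T_K$, isometric on edges, and likewise for $Y_K'$.
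\item The horizontal fibers of $C_K$ embed in $T_K$, and the vertical fibers embed in $T_K'$.
\item $\area(C_K)\le\area(C_0)$.
\end{itemize}

\paragraph{Step 2: the volumes are bounded below.}
Write
\[Y_K=\lambda^{-j}Z_K\Phi^{j},\qquad Y_K'=\lambda^{-l}Z_K'\Phi^{-l},\]
where $j,l\ge0$ depend on $K$ and the volumes of $Z_K,Z_K'$ lie in $[\lambda^{-1},1]$. Suppose that $j+l$ is unbounded. By Theorem \ref{thm:background}(ii), along a subsequence we have $j+l\to\infty$, $Z_K\to Z$ and $Z_K'\to Z'$.

For large $K$ in the subsequence, $Z$ is obtained from $Z_K$ by collapsing some edges and stretching the others by factors at most 2. The same holds for $Z'$. The product of these two maps carries $C_K$ to a closed connected invariant set with connected fibers. Therefore
\[i(Z\Phi^{j+l},Z')=i(Z\Phi^j,Z'\Phi^{-l})\le4\,\lambda^{j+l}\area(C_0).\]
This contradicts Theorem \ref{thm:background}(iii). So $j$ and $l$ are bounded, and the trees $Y_K,Y_K'$ stay in a compact subset of unprojectivized outer space.

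\paragraph{Step 3: all folding occurs by a fixed stage.}
Pull the metric of $Y_K$ back to a pseudometric on $T$. These pseudometrics decrease with $K$, and they dominate the one pulled back from $T_+$. Their limit defines an $\mathbb R$-tree $Y_\infty$, with maps
\[T\to Y_K\to Y_\infty\to T_+.\]
By Step 2, the minimal subtree of $Y_\infty$ is free and simplicial. Lines without illegal turns cover $T$ and embed isometrically in $Y_\infty$. Their images stay within bounded distance of the minimal subtree, so they lie in it. Thus $Y_\infty$ is itself a free simplicial tree, and $T\to Y_\infty$ is a finite composition of folds.

Each of these folds identifies two segments with a common initial point. Lift their terminal points to $T$. The two lifts have the same image in $T_+$. By Theorem \ref{thm:background}(i), there is $K_0$ such that each of these finitely many pairs is identified in $T_{K_0}$. It follows, one fold at a time, that $T\to T_{K_0}$ factors through $Y_\infty$. Hence it factors through every $Y_K$.

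Now take $K\ge K_0+c$, with $c$ as in Section \ref{sec:tracks}. A horizontal fiber of $C_K$ embeds in $T_K$, so its image in $T_{K_0}$ contains no illegal turn. It therefore embeds in $T_m$ for all $m\ge K$. For large $K$ the symmetric statement holds for vertical fibers.

\paragraph{Step 4: the representatives.}
Write $u:T\to Y_K$ and $v:Y_K\to T_K$ for the maps above. Identify the underlying spaces of $T_K$ and $T$, so that $vu=g^K$. Then $uv:Y_K\to Y_K$ represents $\Phi^K$. It sends each edge to an edge path $\lambda^K$ times as long, so $\rho(uv)=\lambda^K$. Since $v(uv)^m=g^{Km}v$, Step 3 shows that every iterate of $uv$ is injective on the horizontal fibers of $C_K$. The same construction on $Y_K'$ gives a representative of $\Phi^{-K}$, and $C_K$ is legal for this pair.
\end{proof}

\end{document}
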